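\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\am}{\mathfrak a\oplus\mathfrak m}
\newcommand{\BMS}{m^{\mathrm{BMS}}}

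\title[A short proof of uniform exponential mixing]{A short proof of uniform exponential mixing for geometrically finite thin subgroups of $\SO(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a Zariski dense geometrically finite subgroup with cusps of an arithmetic lattice in $\SO(n,1)$. Sarkar recently proved that the frame flows on its congruence covers mix exponentially, at a rate independent of the level. We give a short proof whose only substantial inputs are superstrong approximation and the work of Li--Pan on the geodesic flow. One iteration treats low and high frequencies together, without $L^2$-flattening and without the cutoff functions of Dolgopyat's method. We also observe that the trace field assumption in Sarkar's theorem is unnecessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

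\section{Introduction}

Let $G=\SO(n,1)^\circ$ with $n\ge2$. For a lattice in $G$, the rate of mixing of the frame flow $\{a_t\}$ is governed by a spectral gap \cite{Rat87,Moo87}. Selberg's $\frac3{16}$ theorem \cite{Sel65} can therefore be read as saying that one exponential rate serves all congruence covers of the modular surface.

The same question arises for a thin geometrically finite group $\Gamma$, with the Bowen--Margulis--Sullivan probability measure $\BMS$ in place of Haar measure. When the critical exponent $\delta$ is large, spectral methods still apply, by the work of Bourgain--Gamburd--Sarnak \cite{BGS11}, Mohammadi--Oh \cite{MO15}, and Edwards--Oh \cite{EO21}. For general $\delta$ one uses transfer operators. Convex cocompact groups were treated in this way by Oh--Winter \cite{OW16} for $n=2$ and by Sarkar \cite{Sar22} for all $n$. For a single manifold with cusps, exponential mixing is due to Li--Pan \cite{LP23} for the geodesic flow and to Li--Pan--Sarkar \cite{LPS23} for the frame flow.

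The remaining case, congruence covers with cusps, was settled by Sarkar \cite{Sar26}. His proof adapts the arguments of both \cite{Sar22} and \cite{LPS23} and adds a study of the limit sets of certain subgroups. Here we give a direct proof of this case which uses no result of those three papers.

\subsection{Main theorem over $\Q$}
Write $G=\mathbf G(\R)^\circ$, where $\mathbf G$ is a $\Q$-form of $\SO(n,1)$, with simply connected cover $\tilde\pi:\tilde{\mathbf G}\to\mathbf G$. We consider a torsion-free, geometrically finite, Zariski dense group $\Gamma<G$ with $\tilde\pi^{-1}(\Gamma)\subset\tilde{\mathbf G}(\Z)$. With $\pi_q$ denoting reduction modulo $q$ on $\tilde{\mathbf G}(\Z)$, put
\[
\Gamma_q=\Gamma\cap\tilde\pi(\ker\pi_q),\qquad F_q=\Gamma_q\backslash\Gamma .
\]
The lift $\BMS_q$ of $\BMS$ to $\Gamma_q\backslash G$ has total mass $\#F_q$.

\begin{theorem}\label{thm:main}
Suppose that $\Gamma$ has parabolic elements. There are $\eta,C>0$ and an integer $q_0>1$ with the following property. If $q$ is coprime to $q_0$, and square-free in case $n=3$, then
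\[
\left|\int_{\Gamma_q\backslash G}\phi(xa_t)\psi(x)\,d\BMS_q-\frac{\BMS_q(\phi)\,\BMS_q(\psi)}{\#F_q}\right|
\le C\,\#F_q\,e^{-\eta t}\|\phi\|_{C^1}\|\psi\|_{C^1}
\]
for all $\phi,\psi\in C^1(\Gamma_q\backslash G)$ and $t>0$.
\end{theorem}

\begin{remark}
Since $\#F_q\le q^{O(1)}$, this gives the bound $Cq^Ce^{-\eta t}$ of \cite[Theorem 1.1]{Sar26}. If $\BMS_q$ is normalized to have mass $1$, our bound does not depend on $q$ at all. The case $q=1$ reproves the theorem of \cite{LPS23} for $C^1$ functions.
\end{remark}

\subsection{Main theorem over other number fields}
Now let $\mathbf G$ be defined over a totally real field $\K$, with $\mathbf G^\sigma(\R)$ compact for every embedding $\sigma\ne\mathrm{id}$. Let $\Gamma$ be as above, except that $\tilde\pi^{-1}(\Gamma)$ lies in $\tilde{\mathbf G}(\mathcal O_\K)$ and has adjoint trace field $\K$. Levels are now ideals $\mathfrak q\subset\mathcal O_\K$. In this setting \cite{Sar26} assumes in addition that the semigroup generated by the coding has trace field $\K$, and that $\K=\Q$ if $n=3$. Neither assumption is needed.

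\begin{theorem}\label{thm:fields}
For every such $\Gamma$, the conclusion of Theorem \ref{thm:main} holds with ideals $\mathfrak q,\mathfrak q_0$ in place of $q,q_0$ and with the bound $CN_\K(\mathfrak q)^Ce^{-\eta t}\|\phi\|_{C^1}\|\psi\|_{C^1}$.
\end{theorem}

\begin{proof}
If $\Gamma$ has no parabolic elements, it is convex cocompact. This is the earlier theorem of \cite{Sar22}, which we quote just as \cite{Sar26} does. Otherwise Theorem \ref{thm:main} applies, because $\K=\Q$ by the following classical argument. Suppose there is an embedding $\sigma\ne\mathrm{id}$, and let $\gamma\in\Gamma$. The matrix $\gamma^\sigma$ lies in a compact group, so its minimal polynomial has no repeated root. The same then holds for $\gamma$. Thus $\gamma$ is semisimple and cannot be parabolic.
\end{proof}

\subsection{Proof outline and organization}
As usual, we bound the powers of a transfer operator $\calM$ acting on vector-valued functions $H$. Following Dolgopyat \cite{Dol98}, we carry along a slowly varying majorant $f\ge|H|^2$. Let $\mathcal L$ be the corresponding scalar operator. Instead of locating cancellations and inserting cutoff functions there, we fix a large $N$ and use the rule
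\begin{equation}\label{eq:rule}
(H,f)\longmapsto\Bigl(\calM^NH,\ \tfrac12\bigl(\mathcal L^Nf+|\calM^NH|^2\bigr)\Bigr).
\end{equation}
The new majorant is again slowly varying, and it retains half of any cancellation, wherever and for whatever reason it occurs.

\begin{itemize}
\item Sections \ref{sec:prelim} and \ref{sec:model} state the results that we quote. In Section \ref{sec:operators} we state one spectral bound, valid at all frequencies, and deduce Theorem \ref{thm:main} by the standard Laplace transform method (cf.\ \cite{AGY06}).
\item In Section \ref{sec:zariski} a dimension count shows that the words of some fixed length span the full matrix algebra. This gives both expansion and non-integrability. It replaces the limit set arguments of \cite{Sar26} and the non-integrability and non-concentration properties of \cite{LPS23}.
\item In Section \ref{sec:dolgopyat} we show that \eqref{eq:rule} gains a definite amount somewhere in each cylinder of the appropriate size, and we add up the gains with Azuma's inequality. Expansion enters in a single line. We do not need new vectors, quasirandomness, $L^2$-flattening, or the renewal theorem.
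\end{itemize}

Several of the ideas are borrowed. Oh--Winter \cite{OW16} observed that a locally constant unitary twist does not disturb Dolgopyat's method; see also \cite{MN20}. Return trajectory subgroups come from \cite{Sar22}, which builds on the appendix of \cite{MOW19}. Soares \cite{Soa21} showed for Schottky surfaces that expansion suffices without quasirandomness. The linearization of the holonomy follows Sarkar--Winter \cite{SW21}, and a variance identity is used in a similar way by Dyatlov--Jin \cite{DJ18}. Collecting gains along a typical orbit by large deviations is an idea of Tsujii--Zhang \cite{TZ23}, brought to this setting in \cite{LPS23}. To our knowledge the rule \eqref{eq:rule}, and the resulting joint treatment of all frequencies, are new.

\section{Preliminaries}\label{sec:prelim}

From now on $\Gamma$ is as in Theorem \ref{thm:main}. Constants, including those implied by $\ll$, $\asymp$ and $O(\cdot)$, never depend on the level, the frequency, or the functions involved. For a Lipschitz function $f$, we write $|Df|(x)$ for its pointwise Lipschitz constant.

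\subsection{M\"obius maps and frames}
Put $d=n-1$ and view $G$ as the group of orientation preserving M\"obius maps of $\R^d\cup\{\infty\}$. Its Riemannian metric is left $G$-invariant and right $\SO(n)$-invariant. Let $a_t(x)=e^{-t}x$, $A=\{a_t\}$, and $M=\SO(d)$. The derivative $\gamma'(x)$ of $\gamma\in G$ lies in $AM$, whose Lie algebra is $\am=\R I\oplus\mathfrak{so}(d)$. We write $|\gamma'(x)|$ for its norm. Let $\Lambda$ be the limit set of $\Gamma$, and let $\mu$ be the Patterson--Sullivan measure on $\R^d$, normalized so that $\mu(\gamma E)=\int_E|\gamma'|^\delta d\mu$ for $\gamma\in\Gamma$.

Let $\iota(x)=x/|x|^2$, let $n_x$ be translation by $x$, and let $\bar n_x=\iota n_x\iota$. For $x\in\R^d$ and $y\ne x$, the frame $F(x,y)=n_x\bar n_{\iota(y-x)}$ is the unique element of $G$ which sends $(0,\infty)$ to $(x,y)$ and has derivative $I$ at $0$. We have
\begin{equation}\label{eq:frames}
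\gamma F(x,y)=F(\gamma x,\gamma y)\gamma'(x),\qquad
F(x,y)a_t=n_xa_t\bar n_{e^{-t}\iota(y-x)} .
\end{equation}
A M\"obius map with pole $y\ne\infty$ is $x\mapsto\iota(x-y)$ followed by a similarity. Differentiating $\iota$ twice gives, for $\xi\in\R^d$,
\begin{equation}\label{eq:logder}
\gamma'(x)^{-1}\partial_\xi\gamma'(x)=-2B\bigl(\xi,\iota(x-\gamma^{-1}\infty)\bigr),
\end{equation}
where $B(\xi,\zeta)=\langle\xi,\zeta\rangle I+\xi\zeta^{\mathsf T}-\zeta\xi^{\mathsf T}$. The values of the bilinear map $B$ span $\am$.

\subsection{Zariski density and expansion}
The group $G$ is simple as an abstract group, and it linearly spans $\Mat_{n+1}(\R)$. Points of $\R^d\cup\{\infty\}$ correspond to null lines in $\R^{n+1}$. Call a set of points \emph{spanning} if these lines span $\R^{n+1}$; equivalently, it lies in no round $(d-1)$-sphere or extended hyperplane. For a discrete subgroup of $G$, the following are well known to be equivalent: it is Zariski dense; it acts irreducibly on $\R^{n+1}$; its limit set is spanning (see \cite{BdlH04,Win15}).

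Let $\varpi$ be the representation of $\Gamma$ on $L^2(F_q)$ by right translation, and let $L^2_0(F_q)$ be the subspace of functions of mean zero.

\begin{theorem}[Superstrong approximation]\label{thm:ssa}
Let $\Sigma\subset\Gamma$ be a finite set generating a Zariski dense subgroup. There is $q_0>1$ such that for all $q$ coprime to $q_0$ (square-free if $n=3$) and all $v\in L^2_0(F_q)$, we have $\max_{\gamma\in\Sigma}|\varpi(\gamma)v-v|\gg_\Sigma|v|$.
\end{theorem}

This combines the following results. By strong approximation \cite{Wei84,Nor87}, the finite set $\tilde\pi^{-1}(\Sigma)$ generates $\tilde{\mathbf G}(\Z/q\Z)$ for $q$ coprime to some $q_0$, and $F_q$ is then a quotient of this group. The Cayley graphs are expanders for square-free $q$ by \cite[Theorem 1]{GV12}. They are expanders for all $q$ by \cite{HdS24} when $\mathbf G$ is absolutely simple, that is, when $n\ne3$.

\section{Symbolic model for the flow}\label{sec:model}

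\subsection{The coding of Li--Pan}
Conjugate $\Gamma$ so that $\infty$ is a parabolic fixed point. The following is \cite[Proposition 4.1 and the discussion after it, Lemma 4.8, Propositions 4.11 and 4.15, Theorem 1.1]{LP23}. It concerns only the geodesic flow on the base manifold.

\begin{theorem}[Li--Pan]\label{thm:LP}
There are a bounded convex open set $\Delta_0\subset\R^d$ meeting $\Lambda$, a countably infinite set $\calA\subset\Gamma$, and $\theta,\epsilon_0\in(0,1)$ with the following properties, where $\|\gamma\|=\sup_{\Delta_0}|\gamma'|$.
\begin{enumerate}
\item The sets $\gamma\Delta_0$, $\gamma\in\calA$, are disjoint subsets of $\Delta_0$ which cover it up to a $\mu$-null set. For $\gamma\in\calA$ we have $\|\gamma\|\le\theta$ and $|D\log|\gamma'||\ll1$ on $\Delta_0$. Moreover $\sum_{\gamma\in\calA}\|\gamma\|^{\delta-\epsilon_0}<\infty$.
\item The map $T$ which equals $\gamma^{-1}$ on $\gamma\Delta_0$ preserves a probability measure $\nu=h\mu|_{\Delta_0}$. On $\Lambda\cap\Delta_0$ the density $h$ is Lipschitz and $h\asymp1$.
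\item There is a set $\Lambda_-\ni\infty$, disjoint from $\overline{\Delta_0}$, which each $\gamma^{-1}$, $\gamma\in\calA$, maps into itself with Lipschitz constant $\theta$ for the spherical metric $d_{\mathbb S}$. The map $\hat T(x,y)=(\gamma^{-1}x,\gamma^{-1}y)$, $x\in\gamma\Delta_0$, preserves a probability measure $\hat\nu$ on $\Delta_0\times\Lambda_-$ which projects to $\nu$. With $R=\log|T'|$, every bounded Borel function $f$ on $\Gamma\backslash G/M$ satisfies
\begin{equation}\label{eq:factor}
\nu(R)\,\BMS(f)=\int\!\!\int_0^{R(x)}f(F(x,y)a_s)\,ds\,d\hat\nu(x,y).
\end{equation}
\item The geodesic flow on $(\Gamma\backslash G/M,\BMS)$ is exponentially mixing for $C^1$ functions.
\end{enumerate}
\end{theorem}

\subsection{Words and weights}
Put $X=\overline{\Delta_0}$ and $\Lambda_+=\supp\nu$. A \emph{word} is an element of some $\calA^k$, $k\ge0$. Words map $X$ into $X$ and $\Lambda_+$ into $\Lambda_+$. For a word $w$, write
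\[
w'(x)=a_{r_w(x)}m_w(x)\quad\text{with }m_w(x)\in M,\qquad y_w=w^{-1}\infty .
\]
Extend $h$ to a positive Lipschitz function on $X$. Define weights on $X$ by
\[
p_\gamma=\frac{|\gamma'|^\delta\,h\circ\gamma}{\sum_{\beta\in\calA}|\beta'|^\delta\,h\circ\beta}\quad(\gamma\in\calA),\qquad p_{uw}=(p_u\circ w)\,p_w .
\]
Since $\nu$ is invariant, the denominator equals $h$ almost everywhere. Hence
\begin{equation}\label{eq:stat}
\sum_{w\in\calA^k}p_w=1,\qquad \int f\,d\nu=\int\sum_{w\in\calA^k}p_w\,f\circ w\,d\nu .
\end{equation}
Property (1), the chain rule and a geometric series give, uniformly in the word $w$,
\begin{equation}\label{eq:dist}
|Dr_w|+|D\log p_w|\ll1,\qquad \sum_{\gamma\in\calA}\bigl(\sup_Xp_\gamma\bigr)\|\gamma\|^{-\epsilon_0}<\infty .
\end{equation}
In particular $|w'|\asymp\|w\|$ on $X$, and $\|u\|\|w\|\ll\|uw\|\le\|u\|\|w\|$.

By \eqref{eq:logder} we have $|Dr_w|(x)=2/|x-y_w|$. So the closure $Y$ of the set of all $y_w$ in $\R^d\cup\{\infty\}$ is disjoint from $X$. Clearly $w^{-1}Y\subset Y$. For $x,\tilde x\in X$, $y,\tilde y\in Y$, and $s\ge0$,
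\begin{equation}\label{eq:hyp}
\begin{aligned}
\dist(F(x,y)a_s,F(x,\tilde y)a_s)&\ll e^{-s}d_{\mathbb S}(y,\tilde y),\\
\dist(F(x,y)a_{-s},F(\tilde x,y)a_{-s})&\ll|x-\tilde x| .
\end{aligned}
\end{equation}
The first bound follows from \eqref{eq:frames}. The second holds because $F(x,y)^{-1}F(\tilde x,y)$ lies in the stabilizer of $\infty$, on whose Lie algebra $\Ad(a_s)$ is bounded for $s\ge0$.

\begin{lemma}\label{lem:BMS}
For every bounded Lipschitz function $f$ on $\Gamma\backslash G/M$ and every $j\ge1$, the number $\nu(R)\BMS(f)$ equals
\[
\int\sum_{w\in\calA^j,\,\gamma\in\calA}p_{w\gamma}(x)\int_0^{r_\gamma(x)}f(F(x,y_{w\gamma})a_{-s})\,ds\,d\nu(x)+O(\theta^j\Lip f).
\]
\end{lemma}

\begin{proof}
The points $\hat T^j(x,y)$ and $\hat T^j(x,\infty)$ differ only in the second coordinate, and by $O(\theta^j)$. So the invariant measure $\hat\nu$ is carried by $X\times Y$. By \eqref{eq:hyp}, the inner integral $f_1(x,y)$ in \eqref{eq:factor} is $O(\Lip f)$-Lipschitz in $y\in Y$. Thus, up to the stated error, $\hat\nu(f_1)$ equals
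\[
\int f_1(\hat T^j(x,\infty))\,d\nu(x)=\int\sum_{w,\gamma}p_{w\gamma}(x)f_1(\gamma x,y_w)\,d\nu(x).
\]
Finally, $R(\gamma x)=r_\gamma(x)$ and $F(\gamma x,y_w)a_{r_\gamma(x)-s}\in\gamma F(x,y_{w\gamma})a_{-s}M$ by \eqref{eq:frames}.
\end{proof}

\section{Congruence transfer operators with holonomy}\label{sec:operators}

Give $F_q\times M$ its Haar probability measure. On $L^2(F_q\times M)$ the representation $\varpi$ of $\Gamma$ commutes with the left regular representation $\rho$ of $M$. Both preserve the decomposition
\[
L^2(F_q\times M)=\mathbb C\oplus V_0\oplus\bigoplus_{\kappa>0}V_\kappa ,
\]
where $V_0=L^2_0(F_q)$ and $V_\kappa$, for $\kappa>0$, is the $\kappa$-eigenspace of the bi-invariant Laplacian of $M$. Fix $\kappa\ge0$ and $z=a+ib\in\mathbb C$ with $|a|\le\epsilon_0/4$. Put
\[
U(a_tm)=e^{ibt}\rho(m),\qquad \omega=\sqrt{b^2+\kappa},\qquad\lambda=1+\omega .
\]
Then $U$ is a unitary representation of $AM$ on $V_\kappa$. If $\{Z_i\}$ consists of the generator of $A$ and an orthonormal basis of $\mathfrak m$, then
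\begin{equation}\label{eq:casimir}
\sum_i|dU(Z_i)v|^2=\omega^2|v|^2\qquad\text{for all }v\in V_\kappa .
\end{equation}

\begin{definition}[Transfer operator]
For bounded $H:X\to V_\kappa$, let
\[
\calM_zH(x)=\sum_{\gamma\in\calA}p_\gamma(x)\,|\gamma'(x)|^a\,\varpi(\gamma)^{-1}U(\gamma'(x))^{-1}H(\gamma x).
\]
\end{definition}

The power $\calM_z^k$ is given by the same sum over $\calA^k$. By Cauchy--Schwarz, \eqref{eq:stat} and \eqref{eq:dist}, the operator $\calM_z$ has norm $O(1)$ on $L^2(\nu)$. Write $\|H\|_{\Lip}=\sup|H|+\sup|DH|$. Sections \ref{sec:zariski} and \ref{sec:dolgopyat} prove the following bound.

\begin{theorem}\label{thm:spectral}
There are $\eta>0$, $\epsilon_1\in(0,\epsilon_0/4]$, and $q_0>1$ such that
\[
\|\calM_z^kH\|_{L^2(\nu)}\ll\lambda e^{-\eta k}\|H\|_{\Lip}
\]
for all $q$ coprime to $q_0$ (square-free if $n=3$), $\kappa\ge0$, $|a|\le\epsilon_1$, $b\in\R$, $k\ge0$, and Lipschitz $H:X\to V_\kappa$.
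\end{theorem}

\subsection{Proof of Theorem \ref{thm:main} from Theorem \ref{thm:spectral}}
We may take $\phi$ and $\psi$ real with $C^1$ norm $1$.

\smallskip\noindent\emph{Step 1: Decomposition.}
Define $\Phi:G\to L^2(F_q\times M)$ by $\Phi(g)(\Gamma_q\gamma,m)=\phi(\Gamma_q\gamma gm)$, and define $\Psi$ from $\psi$ in the same way. These maps are bounded by $1$ and are $O(1)$-Lipschitz. They satisfy
\begin{equation}\label{eq:equiv}
\Phi(\gamma gm)=\varpi(\gamma)\rho(m)^{-1}\Phi(g)\qquad(\gamma\in\Gamma,\ m\in M).
\end{equation}
The same is true of their components $\Phi_\kappa,\Psi_\kappa$ in $V_\kappa$. The integral in Theorem \ref{thm:main}, divided by $\#F_q$, is $\int_{\Gamma\backslash G}\langle\Psi(g),\Phi(ga_t)\rangle\,d\BMS$.

By Theorem \ref{thm:LP}(4), the components in $\mathbb C$ give the main term with an exponentially small error. The components with $\kappa>Q$ contribute $O(1/Q)$ in total, because $\sum_\kappa\kappa|\Phi_\kappa(g)|^2\ll1$ and likewise for $\Psi$. There are only polynomially many eigenvalues $\kappa\le Q$. Taking $Q$ to be a small power of $e^t$, we see that it suffices to prove
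\begin{equation}\label{eq:goal}
|I(2t)|\ll(1+\kappa)e^{-\epsilon_1t/4},\quad\text{where}\quad I(t)=\int\langle\Psi_\kappa(g),\Phi_\kappa(ga_t)\rangle\,d\BMS .
\end{equation}
Fix $\kappa$ and $t\ge1$.

\smallskip\noindent\emph{Step 2: Removing the stable coordinate.}
For almost every $x$ and every $\tau\ge0$, there is a unique way to write $x=u\tilde x$ and $\tau=r_u(\tilde x)+\tilde s$ with $u$ a word, $\tilde x\in\Delta_0$, and $0\le\tilde s<R(\tilde x)$. Put
\[
\Phi^*(x,\tau)=\varpi(u)\rho(m_u(\tilde x))\,\Phi_\kappa(n_{\tilde x}a_{t+\tilde s}),
\]
and put $\Phi^*(x,\tau)=0$ for $\tau<0$. By \eqref{eq:frames}, \eqref{eq:equiv} and \eqref{eq:hyp},
\[
\Phi_\kappa(F(x,y)a_{t+\tau})=\Phi^*(x,\tau)+O(e^{-t})\qquad(y\in Y,\ \tau\ge0).
\]
For $j$ large in terms of $t$, define the bounded function
\[
J(\tau)=\int\sum_{w\in\calA^j,\,\gamma\in\calA}p_{w\gamma}(x)\int_0^{r_\gamma(x)}\bigl\langle\Psi_\kappa(F(x,y_{w\gamma})a_{-s}),\Phi^*(x,\tau-s)\bigr\rangle\,ds\,d\nu(x).
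\]
Since $\sum_wp_{w\gamma}=p_\gamma$, the range $s>\tau$ has total mass $O(e^{-\epsilon_0\tau})$ by \eqref{eq:dist}. So Lemma \ref{lem:BMS} gives
\begin{equation}\label{eq:IJ}
\nu(R)\,I(t+\tau)=J(\tau)+O(e^{-\epsilon_0t})\qquad\text{for }|\tau-t|\le1 .
\end{equation}

\smallskip\noindent\emph{Step 3: The Laplace transform.}
Let $\hat J(z)=\int e^{-z\tau}J(\tau)\,d\tau$ for $a>0$. Splitting the integral according to the length $k$ of $u$ and using \eqref{eq:stat}, we get
\[
\hat J(z)=\sum_{k\ge0}\int\langle\calM_z^kH_z,\Theta_{\bar z}\rangle\,d\nu ,
\]
where
\begin{align*}
H_z(x)&=\sum_{w\in\calA^j,\,\gamma\in\calA}p_{w\gamma}(x)\int_0^{r_\gamma(x)}e^{-zs}\,\Psi_\kappa(F(x,y_{w\gamma})a_{-s})\,ds,\\
\Theta_z(x)&=\int_0^{R(x)}e^{-zs}\,\Phi_\kappa(n_xa_{t+s})\,ds .
\end{align*}
For $|a|\le\epsilon_0/4$, the bounds \eqref{eq:dist} and \eqref{eq:hyp} give
\[
\|H_z\|_{\Lip}\ll\sum_{\gamma\in\calA}\sup_X\bigl(p_\gamma(1+r_\gamma)e^{|a|r_\gamma}\bigr)\ll1,\qquad
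\|\Theta_z\|_{L^2(\nu)}\le\|Re^{|a|R}\|_{L^2(\nu)}\ll1,
\]
uniformly in $j$, $t$ and $b$. By Theorem \ref{thm:spectral}, the series continues $\hat J$ holomorphically to the strip $|a|\le\epsilon_1$, where $|\hat J(z)|\ll(1+\kappa)(1+|b|)$.

\smallskip\noindent\emph{Step 4: Inversion.}
Let $\epsilon=e^{-\epsilon_1t/4}$. Rescaling a fixed bump function gives a smooth probability density $\chi$ on $[-\epsilon,\epsilon]$ whose Laplace transform is $O(\epsilon^{-3}(1+|b|)^{-3})$ on the strip. Moving the line of integration from $a=\epsilon_1$ to $a=-\epsilon_1$ gives
\[
|(J*\chi)(t)|=\frac1{2\pi}\left|\int_{\R}e^{zt}\hat J(z)\hat\chi(z)\,db\right|\ll(1+\kappa)\epsilon^{-3}e^{-\epsilon_1t}=(1+\kappa)\epsilon .
\]
As $I$ is $O(1)$-Lipschitz, \eqref{eq:IJ} gives $\nu(R)I(2t)=(J*\chi)(t)+O(\epsilon)$. This proves \eqref{eq:goal}.\qed

\section{Zariski density of the return trajectory subgroup}\label{sec:zariski}

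\begin{proposition}\label{prop:span}
For some $l_0\ge1$, the set $\calA^{l_0}$ contains a basis $S$ of $\Mat_{n+1}(\R)$.
\end{proposition}

\begin{proof}
We first check that the group $\langle\calA\rangle$ is Zariski dense. Take a loxodromic element of $\Gamma$ with attracting point in $\Delta_0$. As $\Lambda$ is spanning and perfect, it has a finite spanning subset which misses the repelling point. A high power of the element moves this subset into $\Lambda\cap\Delta_0\subset\Lambda_+$, so $\Lambda_+$ is spanning. Almost every point of $\Lambda_+$ lies in arbitrarily small sets $wX$, and $wX$ contains the attracting point of the word $w$. So the limit set of $\langle\calA\rangle$ contains $\Lambda_+$, and $\langle\calA\rangle$ is Zariski dense.

Let $W_l$ be the linear span of $\calA^l$, and choose $l_0$ so that $W=W_{l_0}$ has maximal dimension. For $\gamma\in\calA$, both $\gamma W$ and $W\gamma$ lie in $W_{l_0+1}$. By maximality,
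\[
\gamma W=W_{l_0+1}=W\gamma .
\]
Thus $W$ is invariant under conjugation by $\langle\calA\rangle$, and hence by $G$. It follows that $\{g\in G:gW=W\}$ is a normal subgroup of $G$. It contains $\beta^{-1}\gamma$ for all $\beta,\gamma\in\calA$, so it is nontrivial and equals $G$. Since $W$ contains an element of $G$, it contains all of $G$. Therefore $W=\Mat_{n+1}(\R)$.
\end{proof}

We fix $S$ and a point $x_*\in\Lambda_+$. The group $\langle S^{-1}S\rangle$ plays the role of the return trajectory subgroup of \cite{Sar22}. It spans $\Mat_{n+1}(\R)$, so it acts irreducibly and is Zariski dense. Theorem \ref{thm:ssa} now gives the following, which fixes $q_0$.

\begin{corollary}[Expansion]\label{cor:exp}
There is $q_0>1$ such that for all $q$ coprime to $q_0$ (square-free if $n=3$) and all $v\in V_0$, we have $\max_{\alpha,\beta\in S}|\varpi(\alpha)v-\varpi(\beta)v|\gg|v|$.
\end{corollary}

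\begin{corollary}[Non-integrability]\label{cor:nonint}
Let $w$ be a word, $x_0=wx_*$, and $y\in Y$. For $\alpha\in S$ put
\[
\xi_\alpha=(w\alpha x_*-x_0)/\|w\|,\qquad\zeta_\alpha=\iota(x_0-\alpha^{-1}y).
\]
Then every unit vector of $\am$ is a linear combination, with coefficients $O(1)$, of the vectors $B(\xi_\alpha,\zeta_\beta-\zeta_\gamma)$ with $\alpha,\beta,\gamma\in S$.
\end{corollary}

\begin{proof}
We have $\xi_\alpha=g\alpha x_*$, where $g(x)=(wx-x_0)/\|w\|$. The conditions $gx_*=0$, $g^{-1}\infty\in Y$, and $|g'(x_*)|\asymp1$ confine $g$ to a fixed compact subset of $G$. By compactness, it is enough to show that the vectors in question span $\am$ for every $g$ satisfying these conditions and every $(x_0,y)\in X\times Y$.

Inversion on $G$ is the restriction of a linear map, the Lorentzian adjoint, so $S^{-1}$ is also a basis of $\Mat_{n+1}(\R)$. Hence $Sx_*$ and $S^{-1}y$ are spanning. Their M\"obius images $\{\xi_\alpha\}$ and $\{\zeta_\alpha\}$ therefore lie in no affine hyperplane. So the $\xi_\alpha$ span $\R^d$, as do the $\zeta_\beta-\zeta_\gamma$. The claim follows since $B$ is bilinear and its values span $\am$.
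\end{proof}

\section{Proof of Theorem \ref{thm:spectral} via averaged majorants}\label{sec:dolgopyat}

Let $q$ be as in Corollary \ref{cor:exp}. By \eqref{eq:logder} and \eqref{eq:casimir}, for every word $u$ the map $x\mapsto U(u'(x))$ has first derivatives $O(\omega)$ and second derivatives $O(\lambda^2)$ on $X$.

\subsection{The majorants}
Let $C_0\ge1$ be a constant, chosen just below. A pair of Lipschitz functions $H:X\to V_\kappa$ and $f:X\to(0,\infty)$ is \emph{admissible} if
\[
|H|^2\le f,\qquad|DH|\le C_0\lambda\sqrt f,\qquad|Df|\le2C_0\lambda f .
\]
Given such a pair and a word $u$, put
\[
v_u=|u'|^a\,\varpi(u)^{-1}U(u')^{-1}H\circ u,\qquad f_u=|u'|^{2a}f\circ u ,
\]
so that $|v_u|^2\le f_u$. By the product rule and \eqref{eq:dist}, there is $C_1\ge1$, independent of $C_0$, such that
\begin{equation}\label{eq:LY}
\begin{aligned}
|D(p_uv_u)|&\le(C_1+C_0\|u\|)\lambda\,p_u\sqrt{f_u},\\
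|D(p_uf_u)|&\le2(C_1+C_0\|u\|)\lambda\,p_uf_u .
\end{aligned}
\end{equation}
We fix $C_0=4C_1$. The product rule also gives
\begin{equation}\label{eq:slow}
|D(U(u')v_u)|\ll(|a|+\|u\|)\lambda\sqrt{f_u},\qquad|D\log f_u|\ll\lambda .
\end{equation}
For an integer $N$ with $\theta^N\le\frac14$, define
\[
\bar v=\sum_{u\in\calA^N}p_uv_u=\calM_z^NH,\qquad\bar f=\sum_{u\in\calA^N}p_uf_u,\qquad g=1-\frac{|\bar v|^2}{\bar f}.
\]
We call $g$ the \emph{gain} of the pair. The new majorant in \eqref{eq:rule} is
\[
f^+=\tfrac12(\bar f+|\bar v|^2)=(1-g/2)\bar f .
\]

\begin{lemma}\label{lem:cone}
The pair $(\bar v,f^+)$ is admissible. Moreover $0\le g\le1$, $|Dg|\le2C_0\lambda$, and $|D\bar f|\le C_0\lambda\bar f$.
\end{lemma}

\begin{proof}
For $u\in\calA^N$ we have $C_1+C_0\|u\|\le C_0/2$. So \eqref{eq:LY} and Cauchy--Schwarz give
\[
|\bar v|^2\le\bar f,\qquad|D\bar v|\le\tfrac12C_0\lambda\sqrt{\bar f},\qquad|D\bar f|\le C_0\lambda\bar f .
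\]
Hence $|D(|\bar v|^2)|\le C_0\lambda\bar f$. This gives the bounds on $g$, and also $|Df^+|\le C_0\lambda\bar f$. Admissibility follows because $|\bar v|^2\le f^+$ and $\bar f\le2f^+$.
\end{proof}

\subsection{Cancellation in every small cylinder}

\begin{lemma}\label{lem:cancel}
There are $N$ with $\theta^N\le\frac14$ and $c\in(0,\epsilon_0/4]$ such that, if $|a|\le c$, the gain of every admissible pair satisfies
\begin{equation}\label{eq:gain}
\max_{w\Lambda_+}g\ge c\,(\lambda\|w\|)^2\qquad\text{for all words $w$ with }\lambda\|w\|\le c .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma\in(0,\epsilon_0/4)$. Choose $N$ with $\theta^{N-l_0}\le\sigma$ and a word $u_0\in\calA^{N-l_0}$. Let $p_*>0$ be a lower bound for the finitely many weights $p_u$ with $u\in u_0S$, and put $c=p_*\sigma^2$. Suppose that $|a|\le c$, that $\ell=\lambda\|w\|\le c$, and that $g<c\ell^2$ on $w\Lambda_+$. We show that this is impossible if $\sigma$ is small. The implied constants below do not depend on $\sigma$ or $N$.

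Let $x_0=wx_*$ and rescale the pair so that $\bar f(x_0)=1$. Then $v=\bar v(x_0)$ satisfies $\frac12\le|v|\le1$. The set $wX$ has diameter $O(\ell/\lambda)$, so $\bar f\ll1$ on it. Since $\sum p_u=1$, we have the variance identity
\[
g\bar f=\sum_{u\in\calA^N}p_u\bigl((f_u-|v_u|^2)+|v_u-\bar v|^2\bigr),
\]
in which all terms are nonnegative. Therefore
\begin{equation}\label{eq:align}
v_u=\bar v+O(\sigma\ell)\quad\text{and}\quad f_u\ll1\qquad\text{on $w\Lambda_+$, for all }u\in u_0S .
\end{equation}

\smallskip\noindent\emph{Step 1: The frequency is small.}
We use the notation of Corollary \ref{cor:nonint} with $y=y_{u_0}$. Let $\alpha,\beta\in S$, $x=w\alpha x_*$, and $u=u_0\beta$. Then $x-x_0=\|w\|\xi_\alpha$ and $y_u=\beta^{-1}y$. Integrating \eqref{eq:slow} along the segment from $x_0$ to $x$ gives
\[
v_u(x)=U\bigl(u'(x)^{-1}u'(x_0)\bigr)v_u(x_0)+O(\sigma\ell).
\]
By Taylor's formula and \eqref{eq:logder}, the operator on the right is
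\[
1+2\|w\|\,dU(B(\xi_\alpha,\zeta_\beta))+O(\ell^2).
\]
Using \eqref{eq:align} and $\ell\le\sigma$, we obtain
\[
\bar v(x)=v+2\|w\|\,dU(B(\xi_\alpha,\zeta_\beta))v+O(\sigma\ell).
\]
The left side does not depend on $\beta$. Subtracting and dividing by $\|w\|$ gives
\[
|dU(B(\xi_\alpha,\zeta_\beta-\zeta_\gamma))v|\ll\sigma\lambda\qquad\text{for all }\alpha,\beta,\gamma\in S .
\]
Corollary \ref{cor:nonint} and \eqref{eq:casimir} now give $\omega\ll\sigma(1+\omega)$, so $\omega\ll\sigma$ if $\sigma$ is small. The positive eigenvalues of the Laplacian of $M$ are bounded away from $0$. Thus, for small $\sigma$, we have $\kappa=0$, $\lambda\le2$, and $|z|\ll\sigma$.

\smallskip\noindent\emph{Step 2: The vector $v$ is almost invariant.}
Since $\kappa=0$, for $\alpha\in S$ we have
\[
v_{u_0\alpha}(x_0)=|\alpha'(x_0)|^z\,\varpi(\alpha)^{-1}v_{u_0}(\alpha x_0),\qquad
f_{u_0\alpha}(x_0)=|\alpha'(x_0)|^{2a}f_{u_0}(\alpha x_0).
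\]
The second identity, with \eqref{eq:align} and \eqref{eq:slow}, shows that $f_{u_0}\ll1$ on all of $X$. Then \eqref{eq:slow} and $|DU(u_0')|\ll\omega$ give $|Dv_{u_0}|\ll\sigma$ on $X$. As $|\alpha'(x_0)|^z=1+O(\sigma)$, the first identity and \eqref{eq:align} give
\[
\varpi(\alpha)v=v_{u_0}(x_0)+O(\sigma)\qquad\text{for all }\alpha\in S .
\]
For small $\sigma$ this contradicts Corollary \ref{cor:exp}.
\end{proof}

\subsection{Large deviations}
Fix $N$ and $c$ from Lemma \ref{lem:cancel}; constants may now depend on them. Let $x$ be a random point with law $\nu$. Put $x_j=T^{jN}x$, and define $u_j\in\calA^N$ by $x_{j-1}=u_jx_j$. Let $\calF_l$ be the $\sigma$-algebra generated by $u_1,\dots,u_l$. By \eqref{eq:stat} and \eqref{eq:dist},
\begin{equation}\label{eq:cond}
\text{given $\calF_l$, the law of $x_l$ has $\nu$-density }\frac{p_{u_1\cdots u_l}}{\nu(p_{u_1\cdots u_l})}\asymp1 .
\end{equation}
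Successive conditioning then gives, for every $\varphi:\calA^N\to[0,\infty)$,
\begin{equation}\label{eq:moment}
\E\exp\Bigl(\sum_{l\le k}\varphi(u_l)\Bigr)\le\Bigl(1+O\bigl(\E(e^{\varphi(u_1)}-1)\bigr)\Bigr)^k .
\end{equation}
Also $\|u_j\|\le\frac14$, and $\E\|u_1\|^{-\epsilon_0}<\infty$ by \eqref{eq:dist}.

\begin{lemma}\label{lem:LD}
There is $\eta_1\in(0,1)$ with the following property. If $g_1,\dots,g_k:X\to[0,1]$ satisfy $|Dg_j|\le2C_0\lambda$ and \eqref{eq:gain}, then
\[
\E\exp\Bigl(-\sum_{j=1}^kg_j(x_j)\Bigr)\ll\lambda e^{-\eta_1k}.
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1+\log(\lambda/c)$, since otherwise the bound is trivial. Write $w_{j,l}=u_{j+1}\cdots u_l$, so that $x_j=w_{j,l}x_l$. For $1\le j\le k$, let $l(j)$ be the least $l>j$ with $\lambda\|w_{j,l}\|\le c$. This is a stopping time, and $l(j)\le2k$. Call $j$ \emph{good} if $\lambda\|w_{j,l(j)}\|\ge c_1$ and \emph{bad} otherwise, where $c_1\in(0,c)$ is chosen in Step 1.

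\smallskip\noindent\emph{Step 1: Most indices are good.}
If $j$ is bad and $l(j)=l$, then $\lambda\|w_{j,l-1}\|>c$. Hence $c_2\|u_l\|\le\lambda\|w_{j,l}\|<c_1$ for a constant $c_2>0$ independent of $c_1$. Since $\|w_{j-1,l}\|\le\frac14\|w_{j,l}\|$, the number of such $j$ for a given $l$ is at most
\[
\varphi(u_l)=\Bigl\lceil\log^+\frac{c_1}{c_2\|u_l\|}\Bigr\rceil .
\]
By dominated convergence, $\E e^{\epsilon_0\varphi(u_1)}\to1$ as $c_1\to0$. By Markov's inequality and \eqref{eq:moment}, we can therefore fix $c_1$ so that
\[
\mathbb P(\text{at least $k/2$ indices are bad})\le e^{-\epsilon_0k/2}\,\E\exp\Bigl(\epsilon_0\sum_{l\le2k}\varphi(u_l)\Bigr)\le e^{-\epsilon_0k/4}.
\]

\smallskip\noindent\emph{Step 2: A good index gains on average.}
If $j$ is good, the nonnegative function $g_j\circ w_{j,l(j)}$ is $O(1)$-Lipschitz, and by \eqref{eq:gain} it is at least $cc_1^2$ at some point of $\Lambda_+$. By compactness, balls of a fixed radius centered on $\Lambda_+=\supp\nu$ have measure bounded below. So \eqref{eq:cond} gives a constant $c_3>0$ such that
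\[
\E\bigl(g_j(x_j)\mid\calF_{l(j)}\bigr)\ge c_3\qquad\text{whenever $j$ is good}.
\]

\smallskip\noindent\emph{Step 3: Concentration.}
Let
\[
Z=\sum_{j=1}^k\Bigl(g_j(x_j)-\E\bigl(g_j(x_j)\mid\calF_{l(j)}\bigr)\Bigr).
\]
The martingale $Z_i=\E(Z\mid\calF_i)$ starts at $0$ and converges to $Z$. Only the indices $j$ with $l(j)\le i$ contribute to $Z_{i+1}-Z_i$. Each contributes at most the oscillation of $g_j$ on $w_{j,i}X$, which is $O(\lambda\|w_{j,i}\|)$. For these $j$, the numbers $\lambda\|w_{j,i}\|$ are at most $\min(1,4^{2k-i})$, and any two of them differ by a factor of at least $4$. Hence
\[
|Z_{i+1}-Z_i|\ll\min(1,4^{2k-i}).
\]
The squares of these bounds sum to $O(k)$. Azuma's inequality \cite{Azu67} gives $\mathbb P(Z\le-c_3k/4)\le e^{-c_4k}$ for a constant $c_4>0$.

Outside the exceptional events of Steps 1 and 3, we have $\sum_jg_j(x_j)\ge c_3k/2+Z\ge c_3k/4$. The lemma follows.
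\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Let $\|H\|_{\Lip}=1$ and $|a|\le c$. The pair $(H,1)$ is admissible. Applying Lemma \ref{lem:cone} repeatedly gives admissible pairs $(\calM_z^{jN}H,f^{(j)})$ with $f^{(0)}=1$ and
\[
f^{(j)}=(1-g_j/2)\sum_{u\in\calA^N}p_u\,|u'|^{2a}f^{(j-1)}\circ u .
\]
By Lemmas \ref{lem:cone} and \ref{lem:cancel}, the gains $g_j$ satisfy the hypotheses of Lemma \ref{lem:LD}. Unwinding the recursion, and using \eqref{eq:stat} and then Cauchy--Schwarz, we get
\begin{align*}
\|\calM_z^{kN}H\|_{L^2(\nu)}^2&\le\int f^{(k)}d\nu=\E\prod_{j=1}^k|u_j'(x_j)|^{2a}\bigl(1-g_j(x_j)/2\bigr)\\
&\le\Bigl(\E\exp\Bigl(4|a|\sum_{j\le k}\sup_Xr_{u_j}\Bigr)\Bigr)^{1/2}\Bigl(\E\exp\Bigl(-\sum_{j\le k}g_j(x_j)\Bigr)\Bigr)^{1/2}.
\end{align*}
By \eqref{eq:moment} and dominated convergence, there is $\epsilon_1\in(0,c]$ such that the first expectation in the last line is at most $e^{\eta_1k/2}$ for $|a|\le\epsilon_1$. The second is $O(\lambda e^{-\eta_1k})$. Thus $\|\calM_z^{kN}H\|_{L^2(\nu)}\ll\lambda e^{-\eta_1k/8}$. Since $\calM_z$ is uniformly bounded on $L^2(\nu)$, the theorem follows with $\eta=\eta_1/(8N)$.
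\end{proof}

\end{document}
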